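# The linearized plasma–vacuum interface problem beyond non-collinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi and Trakhinin proved that the linearized plasma–vacuum problem of ideal compressible MHD is well posed when the two magnetic fields are nowhere collinear on the interface. We prove well-posedness, with no loss of conormal derivatives, under weaker conditions involving two Lie brackets. The fields may be collinear along moving curves, and the Taylor sign condition may fail there. We also prove nearly matching necessary conditions. These show that the Taylor sign condition is neither necessary nor sufficient for the estimate without loss.

## 1. Introduction

### 1.1. Previous results

We consider the three-dimensional problem without surface tension. Let $\hat H$ and $\hat{\mathcal H}$ be the unperturbed plasma and vacuum magnetic fields. Let $a$ be the jump of the normal derivative of the total pressure, signed so that the Taylor condition reads $a>0$. The best results known to me are the following.

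* If $|\hat H\times\hat{\mathcal H}|\ge\delta>0$, the linearized problem satisfies an a priori estimate (Trakhinin [1]) and is well posed (Secchi–Trakhinin [2]). Higher regularity and nonlinear existence under the same condition are proved in [3].
* If the vacuum field vanishes and $a\ge\delta$, the linear and nonlinear problems are well posed (Trakhinin–Wang [4]).
* If the fields are nonzero and collinear at *every* point, and $a\ge\delta$, an $L^2$ a priori estimate holds (Trakhinin [5]).

Trakhinin [5] also showed that the frozen-coefficient problem is ill posed exactly when non-collinearity and the Taylor condition both fail. He conjectured that it suffices to impose the Taylor condition at the collinear points. The case of fields that are collinear somewhere, but not everywhere, is stated as open in [5, 6], and the 2026 account in [7, §1] records no result on it. Gu [8] treated axisymmetric incompressible flows.

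### 1.2. The problem

We use the setting of [2]. Put $\Omega^\pm=\{\pm x_1>0\}$, $\Gamma=\{x_1=0\}$, $x'=(x_2,x_3)$ and $\omega=[0,T]\times\Gamma$. The physical position is $(x_1+\hat\Psi(t,x),x')$, where $j:=1+\partial_1\hat\Psi\ge1/2$ and $j=1$ on $\Gamma$.

The symbols $\partial_t,\partial_i$ denote derivatives in the flat coordinates, while $\nabla$, div and curl denote the *physical* operators. Set $N=(1,-\partial_2\hat\Psi,-\partial_3\hat\Psi)$ and $n=N/|N|$. For a vector $b$, set $b_N=b\cdot N$ and $b^\flat=(b_N,jb_2,jb_3)$. Then
$$j\operatorname{div}b=\sum_i\partial_ib^\flat_i,\qquad j\,b\cdot\nabla=\sum_ib^\flat_i\partial_i .$$

A *basic state* consists of $\hat\Psi$, the plasma variables $(\hat q,\hat v,\hat H,\hat S)$ and the vacuum field $\hat{\mathcal H}$. These, the density $\rho$ and $\kappa=\rho_p/\rho$ belong to $C_b^\infty$, and $\rho,\kappa$ have positive lower bounds. Let $D$ be the material derivative along $\hat v$, and let
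$$X=\hat H\cdot\nabla,\qquad Y=\hat{\mathcal H}\cdot\nabla .$$
As in [2], we assume that $D,X,Y$ are tangent to $\omega$, that $\operatorname{div}\hat H=\operatorname{div}\hat{\mathcal H}=0$ and $\operatorname{curl}\hat{\mathcal H}=0$, and that the induction equation holds:
$$[D,X]=-(\operatorname{div}\hat v)X. \tag{1}$$
On $\omega$, a star denotes the formal adjoint for $dt\,dx'$. For example, $-Y^*\varphi=\partial_2(\hat{\mathcal H}_2\varphi)+\partial_3(\hat{\mathcal H}_3\varphi)$.

The unknowns are $U=(q,v,H,S)$, $\mathcal H$ and $\varphi$. With $p=q-\hat H\cdot H$, the equations in $\Omega^+$ are
$$\begin{aligned}
E_p&:=\kappa Dp+\operatorname{div}v+C_pU=F_p,\\
E_v&:=\rho Dv-XH+\nabla q+C_vU=F_v,\\
E_H&:=DH-Xv+\hat H\operatorname{div}v+(v\cdot\nabla)\hat H-(H\cdot\nabla)\hat v+H\operatorname{div}\hat v=0,\\
E_S&:=DS+C_SU=F_S,\qquad \operatorname{div}H=0 .
\end{aligned}\tag{2}$$
The matrices $C_p,C_v,C_S\in C_b^\infty$ may be arbitrary. In $\Omega^-$,
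$$\operatorname{curl}\mathcal H=0,\qquad\operatorname{div}\mathcal H=0. \tag{3}$$
On $\omega$, with $D_0=D-\partial_1\hat v_N$ and $[\partial_1\hat q]=\partial_1\hat q-\hat{\mathcal H}\cdot\partial_1\hat{\mathcal H}$,
$$v_N=D_0\varphi,\quad H_N=-X^*\varphi,\quad \mathcal H_N=-Y^*\varphi,\quad q=\hat{\mathcal H}\cdot\mathcal H-[\partial_1\hat q]\varphi. \tag{4}$$
All data and unknowns vanish for $t<0$.

This is the reduced problem of [2] together with its constraints. The induction equation is written in the form that propagates the constraints, and its source has been removed as in [2, §2.4]. The Taylor coefficient is $a=|N|[\partial_1\hat q]$.

Let $Z=(\partial_t,\frac{x_1}{1+x_1}\partial_1,\partial_2,\partial_3)$ and $\bar\partial=(\partial_t,\partial_2,\partial_3)$. Write $|\cdot|_s$ for the norm of $H^s(\Gamma)$. At a fixed time, put
$$\|U\|_m=\sum_{|\alpha|\le m}\|Z^\alpha U\|_{L^2(\Omega^+)},\qquad |f|_*=|f|_0+|Xf|_{-1/2}+|Yf|_{-1/2}.$$
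The space-time conormal space $H^m_{tan}$ carries the norms
$$\|U\|_{m,\gamma}^2=\sum_{|\alpha|\le m}\gamma^{2(m-|\alpha|)}\|Z^\alpha(e^{-\gamma t}U)\|^2_{L^2((0,T)\times\Omega^+)}.$$
The norms $H^s_\gamma$ are the usual Sobolev norms with parameter $\gamma$, as in [2].

### 1.3. New results

Let $P\in\omega$, and let $\nu$ be a unit vector tangent to the physical interface at $P$. For a spatial vector field $W=b\cdot\nabla$, write $W\cdot\nu=b\cdot\nu$. The brackets $[X,Y]$ and $[D,Y]$ are spatial fields tangent to the interface. Define
$$\mu=[X,Y]\cdot\nu,\qquad d=[D,Y]\cdot\nu,\qquad \Sigma=\{(P,\nu):X\cdot\nu=Y\cdot\nu=0\}.$$
The set $\Sigma$ lies exactly over the collinear points. Our hypotheses are the following, for some $\delta>0$.

**(H1)** There are $\lambda,c_1,c_2\in C_b^\infty(\omega)$ such that
$$[D,Y]+\lambda[X,Y]=c_1X+c_2Y,\qquad \rho\lambda^2(1+\kappa|\hat H|^2)\le1-\delta .$$

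**(H2)** For every $(P,\nu)$,
$$|X\cdot\nu|+|Y\cdot\nu|\ge\delta\qquad\text{or}\qquad a+\sqrt{1-\rho\lambda^2}\,|\mu|\ge\delta .$$

**Theorem 1 (well-posedness).** *Assume (H1) and (H2), and let $m\ge1$. For every $F\in H^m_{tan}$ vanishing in the past, problem (2)–(4) has a unique solution $(U,\mathcal H,\varphi)\in H^m_{tan}\times H^m\times H^m$. For $0\le k\le m$ and $t\le T$,*
$$\|U(t)\|_k+\sum_{|\alpha|\le k}\|\partial_{t,x}^\alpha\mathcal H(t)\|_{L^2}+\sum_{|\alpha|\le k}|\bar\partial^\alpha\varphi(t)|_*\le C\int_0^t\|F\|_k. \tag{5}$$
*Moreover, with $C$ independent of $\gamma\ge1$,*
$$\|U\|_{m,\gamma}+\|e^{-\gamma t}\mathcal H\|_{H^m_\gamma}+\|e^{-\gamma t}(q,v_N,H_N,\mathcal H)\|_{H_\gamma^{m-1/2}(\omega)}+\|e^{-\gamma t}\varphi\|_{H^m_\gamma(\omega)}\le\frac C\gamma\|F\|_{m,\gamma}. \tag{6}$$

**Theorem 2 (necessary conditions).** *Take any basic state. Suppose that, for some $m\ge0$ and $C$, all $H^\infty$ solutions of (2)–(4) satisfy*
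$$\gamma\|U\|_{m,\gamma}\le C\|F\|_{m,\gamma}\qquad\text{for all }\gamma\ge\gamma_0. \tag{7}$$
*Then at every point of $\Sigma$ with $0<t<T$,*
$$\rho d^2\le\mu^2\qquad\text{and}\qquad a+\sqrt{\mu^2-\rho d^2}\ge0. \tag{8}$$

**Corollary 3.** *Theorem 1 applies in each of the following cases.*

1. *$|\hat H\times\hat{\mathcal H}|\ge\delta$ on $\omega$.*
2. *$a\ge\delta$ and $\hat{\mathcal H}=c\hat H$ on $\omega$, with $c\in C_b^\infty$.*
3. *$\max(a,|\hat H\times\hat{\mathcal H}|)\ge\delta$ and $[D,Y]=0$. The latter holds for every static equilibrium.*
4. *$|\hat H\times\hat{\mathcal H}|\ge\delta$ outside a compact subset of $\omega$, and on $\Sigma$*
$$\rho(1+\kappa|\hat H|^2)d^2<\mu^2,\qquad a+\sqrt{\mu^2-\rho d^2}>0. \tag{9}$$

*Proof.* In cases 1–3 take $\lambda=0$. Then (H1) holds in case 1 because $X,Y$ form a basis, in case 2 by (1), and in case 3 trivially. For (H2), use $|\hat H\times\hat{\mathcal H}|\le C(|X\cdot\nu|+|Y\cdot\nu|)$.

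In case 4, $\mu\neq0$ on $\Sigma$, so $X,Y,[X,Y]$ span the tangent plane at each collinear point. The identity in (H1) therefore has a smooth solution nearby. At that point $\lambda=-d/\mu$, so the inequality in (H1) also holds nearby. Away from collinear points take $\lambda=0$. The identity is affine in $(\lambda,c_1,c_2)$ and the inequality is convex, so a partition of unity gives (H1). On $\Sigma$ we have $(1-\rho\lambda^2)\mu^2=\mu^2-\rho d^2$, and (H2) follows by compactness. ∎

Case 1 recovers the main theorem of [2] for smooth basic states. The extra factor $\gamma^{1/2}$ on $\varphi$ there follows from (6) by solving (4) for $\bar\partial\varphi$. Case 2 covers the configurations of [4, 5]. Cases 3 and 4 allow partial collinearity, and the conditions in case 4 are stable under small perturbations of the basic state.

In case 4, the collinear set consists of curves transported by $\hat v+\lambda\hat H$. The first condition in (9) says that they slide along the field lines more slowly than the cusp speed $c_sc_A/(c_s^2+c_A^2)^{1/2}$, where $c_s$ and $c_A$ are the sound and Alfvén speeds. The first condition in (8) has the Alfvén speed in its place.

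**Example.** Take the gas law $p=e^S\rho^{5/3}$, real constants $g,u$, and
$$\hat\Psi=-\tfrac12gt^2,\quad \hat v=(-gt,0,u\sin x_2),\quad \hat H=(0,0,\sin x_2),\quad\hat{\mathcal H}=(0,2,0),\quad \hat q=2+g\chi(x_1).$$
Here $\chi\in C_c^\infty$, $\chi(x_1)=x_1$ near $0$, and $|g\chi|\le1$. Choose $\hat S$ so that $\rho=1$. This basic state solves the full nonlinear problem near the interface.

The fields are collinear on $\{\sin x_2=0\}$, where $|\mu|=2$, $|d|=2|u|$ and $a=g$. If $|u|<1$, then (H1) holds with $\lambda=-u\chi_1(\sin x_2)$, for a narrow cutoff $\chi_1$ equal to $1$ near $0$. Hence:

* If $|u|<1$ and $g>-2\sqrt{1-u^2}$, the problem is well posed. This includes states with collinear points and with $a<0$ everywhere.
* If $|u|\le1$ and $g<-2\sqrt{1-u^2}$, then (7) fails.
* If $|u|>1$, then (7) fails, however large the Taylor coefficient is.

**Limitations.** The results are linear, and the basic state is smooth, whereas [2] assumes only a few bounded derivatives. Speeds between the cusp and Alfvén speeds, and the cases of equality in (8), are not decided in general. Theorem 2 does not exclude estimates with loss of derivatives, so it does not disprove the nonlinear conjecture of [5].

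**Sources of the method.** The symmetrizer in §3 is Trakhinin's secondary symmetrizer for current-vortex sheets [9]. Its use here is to follow the collinear set. Sections 4 and 6 adapt ideas from Melin's inequality and from the Ivrii–Petkov–Hörmander theory of double characteristics [10, 11], with $\sqrt{\mu^2-\rho d^2}$ in the role of the positive trace. Section 6 also uses the classical Lagrangian displacement of Frieman and Rotenberg.

## 2. The vacuum operator

Write $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ for the inner products of $L^2(\Gamma)$ and $L^2(\Omega^+)$. A $t$-dependent operator is *smoothing* if it and all its $t$-derivatives map $H^{-s}$ to $H^s$ for every $s$. Let $\Psi^k$ be the class of operators on $\Gamma$ with symbols in $S^k_{1,0}$, smooth in $t$, plus smoothing operators.

We identify a covector $\xi$ on $\Gamma$ with a tangent vector to the physical interface, and put $\nu=\xi/|\xi|$. A tangent field $W$ then has symbol $iW\cdot\xi$. Homogeneous symbols are cut off near $\xi=0$.

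We use the standard Neumann parametrix [12, Ch. 7]. Let $G$ be a uniformly positive symmetric form with $C_b^\infty$ coefficients on $\Omega^\pm$. There is a Poisson operator $\Pi$, with $\Pi f$ supported in $|x_1|\le1$ and $\nabla\Pi:H^{s-1/2}\to L^2_{x_1}H^s$ bounded for all $s$, such that
$$\int G(\nabla\Pi f,\nabla\chi)\,j\,dx=\langle f,\chi\rangle+\int(\mathcal S_1f)\chi\,dx+\langle\mathcal S_2f,\chi\rangle. \tag{10}$$
Here $\mathcal S_1,\mathcal S_2$ are smoothing, and $f\mapsto\Pi f|_\Gamma$ belongs to $\Psi^{-1}$. If $n$ is $G$-orthogonal to the interface, its principal symbol is $|N|^{-1}(G(n,n)G(\xi,\xi))^{-1/2}$.

The $L^2$ solution of (3) with $\mathcal H_N=-Y^*\varphi$ is $\mathcal H=\nabla\psi$, where
$$\int_{\Omega^-}\nabla\psi\cdot\nabla\chi\,j\,dx=-\langle\varphi,Y\chi\rangle\qquad\text{for all }\chi\in\dot H^1(\Omega^-). \tag{11}$$
Since $Y^*\varphi$ is a divergence, its $\dot H^{-1/2}$ norm is at most $C|\varphi|_*$. Thus (11) is uniquely solvable. Differentiating (11) by $\bar\partial$, and recovering normal derivatives from (3), gives
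$$\sum_{|\alpha|\le k}\|\partial^\alpha_{t,x}\mathcal H\|_{L^2}\le C\sum_{|\alpha|\le k}|\bar\partial^\alpha\varphi|_*. \tag{12}$$
Define $\mathcal T\varphi=-Y\psi|_\Gamma+a\varphi/|N|$. This operator is symmetric by (11), and the last condition in (4) reads $q=-\mathcal T\varphi$.

**Lemma 4.** *Modulo a smoothing operator,*
$$\mathcal T=YR_-Y^*+a/|N|,$$
*where $R_-\in\Psi^{-1}$ has principal symbol $r_-=(|N||\xi|)^{-1}$. For $B\in\Psi^0$,*
$$|Bf|_*\le C|f|_*,\qquad|\langle\mathcal Tf,g\rangle|\le C|f|_*|g|_*,\qquad|[\bar\partial,\mathcal T]f|_{-1/2}\le C|f|_*. \tag{13}$$
*If (H1) holds and $K=D+\lambda X$, then*
$$\Big|\frac d{dt}\langle\mathcal Tf,f\rangle-2\langle\mathcal Tf,Kf\rangle\Big|\le C|f|_*^2. \tag{14}$$

*Proof.* Let $\Pi$ be the parametrix for the Euclidean form on $\Omega^-$, and let $R_-$ be its trace. The function $\psi'=\psi+\Pi Y^*\varphi$ satisfies (11) with right side
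$$\ell(\chi)=\int\nabla\Pi Y^*\varphi\cdot\nabla\chi\,j\,dx-\langle\varphi,Y\chi\rangle .$$
Split $\chi$ into tangential frequencies above and below $1$. The high part has $H^1$ norm at most $C\|\nabla\chi\|_{L^2}$, and we estimate $\ell$ on it by (10). For the low part, every tangential derivative of its gradient is bounded by $C\|\nabla\chi\|_{L^2}$, and we use the displayed formula.

This gives $\|\nabla\psi'\|_{L^2}\le C_s|\varphi|_{-s}$ for all $s$. The same argument applies after differentiating the equation in $t$ or $x'$, with $\varphi$ independent of $t$. By elliptic regularity, $\varphi\mapsto Y\psi'|_\Gamma$ is smoothing. This proves the formula for $\mathcal T$.

The first bound in (13) holds because $[X,B],[Y,B]\in\Psi^0$. The second follows from the formula, since $Y^*+Y$ is a function. For the third, Leibniz' rule gives $[\bar\partial,\mathcal T]=B_1Y+YB_2+B_3$ with $B_i\in\Psi^0$.

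Finally, by symmetry,
$$\frac d{dt}\langle\mathcal Tf,f\rangle=2\langle\mathcal Tf,Kf\rangle+\langle[K,\mathcal T]f,f\rangle+\langle\mathcal Tf,cf\rangle$$
for some $c\in C_b^\infty$. By (H1), $[K,Y]=(c_1-Y\lambda)X+c_2Y$. Also $[K,R_-]\in\Psi^{-1}$. Up to $O(|f|_0^2)$, the commutator term is therefore a sum of terms $\langle RW_1f,W_2f\rangle$ with $R\in\Psi^{-1}$ and $W_1,W_2\in\{X,Y,1\}$. Each is $O(|f|_*^2)$. ∎

## 3. A symmetrizer adapted to $K$

Assume (H1) and (H2) in §§3–5. Extend $\lambda$ to $\Omega^+$ by a cutoff, so that $\theta:=\rho\lambda^2$ satisfies $\theta(1+\kappa|\hat H|^2)\le1-\delta/2$. Without imposing $\operatorname{div}H=0$, consider
$$E_p+\lambda\operatorname{div}H=F_p,\quad E_v=F_v,\quad E_H+\lambda\hat H\operatorname{div}H=0,\quad E_S=F_S. \tag{15}$$
Put $M=H-\kappa p\hat H$, and define the quadratic forms
$$e(U)=\kappa p^2+\rho|v|^2+|H|^2+S^2+2\lambda\rho\,v\cdot M,$$
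$$e_1(U)=2v\cdot H+\lambda(\kappa p^2+\rho|v|^2+|H|^2).$$
The form $e$ is uniformly positive, since $|M|^2\le(1+\kappa|\hat H|^2)(|H|^2+\kappa p^2)$.

Divide the first two equations of (15) by $\kappa$ and $\rho$. Pair the resulting system for $(p,v,H,S)$ with a test vector $U'$, using the polar form of $e$. The left side becomes
$$p'E_p+v'\cdot E_v+H'\cdot E_H+S'E_S+\lambda\{M'\cdot E_v+\rho v'\cdot(E_H-\hat HE_p)+q'\operatorname{div}H\}.$$
Modulo terms without derivatives of $U$, we have
$$E_H-\hat HE_p=DM-Xv,\qquad M'\cdot(\nabla q-XH)=H'\cdot\nabla q-H'\cdot XH-\kappa p'Xp.$$
The principal part is therefore
$$e(U',DU)-e_1(U',XU)+q'\operatorname{div}(v+\lambda H)+(v'+\lambda H')\cdot\nabla q .$$

Multiply by $j$ and introduce
$$V=(q,(v+\lambda H)^\flat,H^\flat,S),\qquad w=v_N+\lambda H_N.$$
Since $D$ and $X$ are tangent to $\omega$, system (15) is equivalent to
$$\sum_{i=0}^3A_iZ_iV+\mathcal E\partial_1V+A_4V=A_5F. \tag{16}$$
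All coefficients are in $C_b^\infty$. The matrices $A_0,\dots,A_3$ are symmetric, and $A_0V\cdot V=je(U)$. The matrix $\mathcal E$ is constant and symmetric, with $\mathcal EV\cdot V=2qw$.

Equation (16) expresses $\partial_1(q,w)$ through conormal derivatives. Hence
$$|\bar\partial^\alpha(q,w)|_{1/2}\le C(\|V\|_m+\|F\|_{m-1})\qquad(|\alpha|\le m-1). \tag{17}$$
It also controls $[Z^\alpha,\mathcal E\partial_1]V$, which is a combination of the $Z^\beta\mathcal E\partial_1V$ with $|\beta|<|\alpha|$. Put $\mathsf E_m=\sum_{|\alpha|\le m}(A_0Z^\alpha V,Z^\alpha V)$. For $V\in H^\infty_{tan}$, the energy method gives
$$\mathsf E_m(t)\le2\sum_{|\alpha|\le m}\int_0^t\langle\bar\partial^\alpha q,\bar\partial^\alpha w\rangle+C\int_0^t\|V\|_m(\|V\|_m+\|F\|_m). \tag{18}$$

Let $\mathcal K=D_0-\lambda X^*$. It differs from $K$ by a function.

**Lemma 5.** *Let $V\in H^\infty_{tan}$ solve (16) with $F\in H^\infty_{tan}$, and let $\mathcal K\varphi=w$ on $\omega$, all functions vanishing in the past. Then (2) and the first two conditions in (4) hold.*

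*Proof.* The divergence of the third equation in (15) is
$$\big(K+\operatorname{div}(\hat v+\lambda\hat H)\big)\operatorname{div}H=0$$
in distributions. Interior trajectories of $K$ stay in the interior, so $\operatorname{div}H=0$. Thus (2) holds, and $H_N,v_N$ have smooth traces.

The normal component of $E_H=0$ on $\omega$ is
$$\partial_tH_N+\sum_{i=2,3}\partial_i(\hat v_iH_N-\hat H_iv_N)=0,$$
that is, $D^*H_N=X^*v_N$. Since $D_0=-D^*-\operatorname{div}\hat v$, the adjoint of (1) reads $D^*X^*=-X^*D_0$.

Put $\varrho=H_N+X^*\varphi$. The equation for $\varphi$ says that $v_N-D_0\varphi=-\lambda\varrho$. Therefore
$$D^*\varrho=X^*(v_N-D_0\varphi)=-X^*(\lambda\varrho).$$
This is the transport equation $K^*\varrho=0$, so $\varrho=0$. ∎

## 4. Coercivity

The operator $\mathcal T$ need not be positive. The next lemma shows that the energy of the plasma compensates for this.

**Lemma 6.** *There are $c,C>0$ with the following property at each time. If $V\in L^2(\Omega^+)$, $\operatorname{div}H=0$ and $f\in H^{1/2}(\Gamma)$, then*
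$$(1-c)(A_0V,V)+\langle\mathcal Tf,f\rangle\ge c|f|_*^2-C\big(|f|_{-1}^2+|H_N-Xf|_{-1/2}^2\big).$$

*Proof. Step 1: a trace inequality.* Minimizing $e$ over $v$, $S$ and $p$ gives
$$e(U)\ge(1-\theta)|H|^2-\frac{\theta^2\kappa}{1-\theta\kappa|\hat H|^2}(\hat H\cdot H)^2.$$
The right side is uniformly positive. Its dual form is
$$G(b,b)=\frac{|b|^2}{1-\theta}+g_0(\hat H\cdot b)^2,\qquad 0\le g_0\in C_b^\infty.$$
Hence $e(U)\ge-2H\cdot\nabla\chi-G(\nabla\chi,\nabla\chi)$ for every $\chi$.

Integrate against $j\,dx$ and use $\operatorname{div}H=0$. Take $\chi=\Pi H_N$, where $\Pi$ is the parametrix for $G$ on $\Omega^+$. By (10),
$$(A_0V,V)\ge\langle R_+H_N,H_N\rangle-C|H_N|_{-2}^2.$$
Here $R_+\in\Psi^{-1}$ has principal symbol
$$r_+=\frac{1-\theta}{|N||\xi|}\big(1+(1-\theta)g_0(X\cdot\nu)^2\big)^{-1/2}.$$
Write $H_N=Xf+(H_N-Xf)$. By Young's inequality and the bound $|\langle R_+Xf,Xf\rangle|\le C|f|_*^2$, it suffices to prove
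$$\mathcal Q(f):=\langle R_+Xf,Xf\rangle+\langle\mathcal Tf,f\rangle\ge c'|f|_*^2-C|f|_{-1}^2. \tag{19}$$

*Step 2: the gain from the bracket.* We may assume that $f$ is smooth. Call a term *negligible* if it is $O(|f|_*|f|_{-1/2})$. By interpolation, such terms can be absorbed in (19).

Put $A=\operatorname{Op}(r_+^{1/2})X$ and $B=\operatorname{Op}(r_-^{1/2})Y$. Modulo negligible terms,
$$\mathcal Q(f)=|Af|_0^2+|Bf|_0^2+\langle a|N|^{-1}f,f\rangle.$$
If $\Lambda\in\Psi^{-1}$ has real principal symbol, integration by parts gives, again modulo negligible terms,
$$2i\operatorname{Im}\langle\Lambda Xf,Yf\rangle=\langle\Lambda Xf,Yf\rangle-\langle\Lambda Yf,Xf\rangle=\langle\Lambda[X,Y]f,f\rangle. \tag{20}$$
For small $\eta>0$, choose
$$\Lambda=\operatorname{Op}(\varsigma\sqrt{r_+r_-}),\qquad\varsigma=(1-2\eta)\frac{\mu}{\sqrt{\mu^2+\eta^2}}.$$
We have $|\operatorname{Op}(\varsigma)u|_0\le(1-\eta)|u|_0+C_\eta|u|_{-1}$. So the left side of (20) has modulus at most $(1-\eta)(|Af|_0^2+|Bf|_0^2)$, up to negligible terms. The symbol of $[X,Y]$ is $i|\xi|\mu$. It follows that, up to negligible terms,
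$$\mathcal Q(f)\ge\eta(|Af|_0^2+|Bf|_0^2)+\operatorname{Re}\langle\operatorname{Op}(b_0)f,f\rangle,\qquad b_0=\frac a{|N|}+\varsigma\mu|\xi|\sqrt{r_+r_-}.$$

Now
$$|N|b_0=a+\sqrt{1-\theta}\,|\mu|+O(\eta)+O((X\cdot\nu)^2).$$
By (H2), we can fix $\eta$ small and then $L$ large so that
$$b_0+L\big((X\cdot\nu)^2+(Y\cdot\nu)^2\big)\ge c''>0$$
everywhere. The added symbol contributes $O(|Xf|_{-1}^2+|Yf|_{-1}^2+|f|_{-1/2}^2)$. This is negligible, since $|Xf|_{-1}^2\le|Xf|_{-1/2}|Xf|_{-3/2}$, and likewise for $Y$. Gårding's inequality and the ellipticity of $r_\pm$ give (19). ∎

## 5. Proof of Theorem 1

First take $F\in H^\infty_{tan}$.

### Step 1: an approximate problem

For $0<\varepsilon\le1$, put $\Delta'=\partial_2^2+\partial_3^2$ and $J=(1-\varepsilon\Delta')^{-1}$. We solve (16) with the boundary conditions
$$\mathcal K\varphi=w,\qquad q+\varepsilon w=-J\mathcal TJ\varphi. \tag{21}$$

We use the following theorem of Rauch and Secchi [13, 14], which is also used in [2]. Consider a symmetric hyperbolic system with $C_b^\infty$ coefficients, whose boundary matrix has constant rank on the boundary, with a maximal nonnegative homogeneous boundary condition. Then every source in $H^m_{tan}$ vanishing in the past gives a unique solution in $H^m_{tan}$ vanishing in the past.

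The condition $q+\varepsilon w=0$ is maximal nonnegative for (16). After lifting the boundary data, we can therefore solve (16) with $q+\varepsilon w=g$, for any $g\in H^\infty$ vanishing in the past. Let $\omega_t=[0,t]\times\Gamma$. From (18) and $2qw\le-\varepsilon w^2+g^2/\varepsilon$ we obtain
$$\mathsf E_m(t)+\|w\|^2_{H^m(\omega_t)}\le C_\varepsilon\Big(\|g\|_{H^m(\omega_t)}^2+\int_0^t\|F\|_m^2\Big).$$
The operator $J\mathcal TJ$ is bounded on $H^m(\omega_t)$. The solution of $\mathcal K\varphi=w$ satisfies
$$\|\varphi\|^2_{H^m(\omega_t)}\le C\int_0^t\|w\|^2_{H^m(\omega_s)}\,ds.$$
Hence the Picard iteration $\varphi\mapsto g=-J\mathcal TJ\varphi\mapsto w\mapsto\varphi$ converges in every $H^m$. It yields a solution of (16), (21) in $H^\infty_{tan}\times H^\infty$, to which Lemma 5 applies.

Put $\phi=J\varphi$, $\phi_\alpha=\bar\partial^\alpha\phi$ and
$$\Phi_m=\sum_{|\alpha|\le m}|\phi_\alpha|_*,\qquad \mathcal N_m(t)=\sup_{s\le t}(\|V\|_m+\Phi_m)(s),\qquad I_m(t)=\int_0^t\|F\|_m.$$
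In Steps 2–4 we prove by induction on $m\ge0$ that
$$\mathcal N_m\le CI_m\qquad\text{uniformly for small }\varepsilon. \tag{22}$$

### Step 2: the boundary terms

For $W=\mathcal K$ or $W=X^*$ we have $JW-WJ=\varepsilon J[\Delta',W]J$. The operators $\varepsilon J[\Delta',W]$ are bounded in $\Psi^0$ uniformly in $\varepsilon$. By (21) and Lemma 5, for $|\alpha|\le m$,
$$J\bar\partial^\alpha w=K\phi_\alpha+\sum_{|\beta|\le m}B_{\alpha\beta}\phi_\beta,\qquad J\bar\partial^\alpha H_N=X\phi_\alpha+\sum_{|\beta|\le m}B'_{\alpha\beta}\phi_\beta, \tag{23}$$
where $B_{\alpha\beta}$ and $B'_{\alpha\beta}$ are uniformly bounded in $\Psi^0$.

Put $g_\alpha=[\bar\partial^\alpha,\mathcal T]\phi$. Using (21), (23), (13) and (14), and discarding $-2\varepsilon|\bar\partial^\alpha w|_0^2$, we get
$$2\langle\bar\partial^\alpha q,\bar\partial^\alpha w\rangle\le-\frac d{dt}\langle\mathcal T\phi_\alpha,\phi_\alpha\rangle+C\Phi_m^2-2\langle g_\alpha,J\bar\partial^\alpha w\rangle.$$

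The last term is absent if $\alpha=0$. Otherwise, $g_\alpha$ is a sum of $k$-fold commutators of $\mathcal T$ with $\bar\partial$, $k\ge1$, applied to functions $\phi_\beta$ with $|\beta|\le m-k$. For $k=1$ we use (13). For $k\ge2$ we use only that the commutator lies in $\Psi^1$. The same reasoning applies to $\bar\partial g_\alpha$, with $m+1$ in place of $m$. Thus
$$|g_\alpha|_{-1/2}\le C\Phi_{m-1},\qquad|\bar\partial g_\alpha|_{-1/2}\le C\Phi_m.$$

Move one derivative from $w$ to $g_\alpha$, keeping the endpoint term if that derivative is $\partial_t$. By (17) and $\|F(t)\|_{m-1}\le I_m(t)$,
$$\Big|\int_0^t\langle g_\alpha,J\bar\partial^\alpha w\rangle\Big|\le C\Phi_{m-1}(t)(\mathcal N_m+I_m)(t)+C\int_0^t\mathcal N_m(\mathcal N_m+I_m).$$
By induction, $\Phi_{m-1}\le CI_m$. Hence (18) gives
$$\mathsf E_m+\sum_{|\alpha|\le m}\langle\mathcal T\phi_\alpha,\phi_\alpha\rangle\le C\int_0^t\mathcal N_m^2+CI_m(\mathcal N_m+I_m). \tag{24}$$

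### Step 3: the lower bound

The operator $J\bar\partial^\alpha$ preserves the constraint $\sum_i\partial_iH_i^\flat=0$. We may therefore apply Lemma 6 to $J\bar\partial^\alpha V$ and $f=\phi_\alpha$. By (23), its error terms are at most $C\sum_{|\beta|\le m}|\phi_\beta|_{-1/2}^2$.

Moreover, $J$ is convolution with a probability density whose first absolute moment is $O(\sqrt\varepsilon)$. So for every $V'$,
$$(A_0JV',JV')\le(1+C\sqrt\varepsilon)(A_0V',V').$$
For small $\varepsilon$, the factor $1-c$ in Lemma 6 absorbs this loss. After interpolation, the left side of (24) is at least
$$c(\|V\|_m+\Phi_m)^2-C\sum_{|\beta|\le m}|\bar\partial^\beta\varphi|_{-1}^2. \tag{25}$$

### Step 4: the weak norm

Let $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. The first row of (16) contains $\partial_1w$. Multiply that row by $\chi(x_1/\eta)$, integrate in $x_1$, and integrate the $x_1$-derivatives by parts. This gives
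$$w|_\Gamma=\partial_tw_1+w_0,\qquad w_1=\int_0^\infty\chi(x_1/\eta)(A_0V)_1\,dx_1,$$
where, for $|\beta|\le m$,
$$|\bar\partial^\beta w_1|_0\le C\sqrt\eta\,\|V\|_m,\qquad|\bar\partial^\beta w_0|_{-1}\le C_\eta(\|V\|_m+\|F\|_m).$$
We have $\mathcal K(\varphi-w_1)=w_0-(\mathcal K-\partial_t)w_1$, and $\mathcal K-\partial_t$ is a spatial operator of order one. The transport estimate in $H^{-1}$ yields
$$\sum_{|\beta|\le m}|\bar\partial^\beta\varphi(t)|_{-1}\le C\sqrt\eta\,\|V(t)\|_m+C_\eta\Big(I_m+\int_0^t\mathcal N_m\Big).$$

Fix $\eta$ small and combine this with (24) and (25). Taking the supremum in time and using Young's inequality, we find
$$\mathcal N_m^2\le C\int_0^t\mathcal N_m^2+CI_m^2.$$
Since $I_m$ is nondecreasing, Gronwall's lemma proves (22).

### Step 5: conclusion

By (22), a subsequence of $(V,\phi)$ converges weakly in every $H^m_{tan}\times H^m$ as $\varepsilon\to0$. The functions $\varphi=(1-\varepsilon\Delta')\phi$ have the same limit as $\phi$, and the traces converge by (17). The limit solves (16) with $\mathcal K\varphi=w$ and $q=-\mathcal T\varphi$.

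By Lemma 5 and (11), this gives a solution of (2)–(4). Estimate (5) follows from (22) and (12). Existence and (5) for $F\in H^m_{tan}$ follow by density.

To obtain (6), multiply (5) by $\gamma^{m-k}e^{-\gamma t}$, sum over $k$, and use
$$\Big\|e^{-\gamma t}\int_0^tf\Big\|_{L^2(0,T)}\le\gamma^{-1}\|e^{-\gamma t}f\|_{L^2(0,T)}.$$
The trace terms are bounded by the trace theorem, because (16) and $\operatorname{div}H=0$ control $\partial_1(q,v_N,H_N)$.

For uniqueness, take a solution in $H^1_{tan}\times H^1\times H^1$ with $F=0$. It satisfies (16) and (21) with $\varepsilon=0$ and $J=I$. We have $\partial_1(q,w)\in L^2$, so (18) holds for $m=0$. Since $H^1(\omega)\subset C([0,T];H^{1/2})$, the integrated form of (14) holds for $\varphi$ by density. Steps 2–4 with $m=0$ then show that the solution vanishes. ∎

## 6. Proof of Theorem 2

Fix $(P,\nu)\in\Sigma$, with $P=(t_0,x_0')$ and $0<t_0<T$. The coefficients are real, so (7) also holds for complex solutions. In limiting expressions, $n,N,\rho,a,d,\mu$ denote their values at $(P,\nu)$.

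### Step 1: wave packets

Let $\vartheta$ be the real linear function of $(t-t_0,x'-x_0')$ whose tangential gradient at $P$ is $\nu$ and which satisfies $D\vartheta(P)=0$. Since $\nabla x_1=N$ at $P$, there is $\zeta\in\mathbb C$ with $\operatorname{Im}\zeta>0$ such that
$$\nabla(\vartheta+\zeta x_1)(P)=\nu+in.$$
Put $\mathbf e=n-i\nu$. For small $h>0$, use the variables
$$s=(t-t_0)/h,\qquad y=(x'-x_0')/h,\qquad r=x_1/h^2.$$

We consider families $u=u_h$ supported in a fixed bounded $s$-interval. Write $u\sim A$ if
$$u=e^{i\vartheta/h^2}\big(e^{i\zeta r}A(s,y)+O(h)\big),$$
where $O(h)$ is taken in the Schwartz space of $\mathbb R^3\times[0,\infty)$. We allow an additional remainder that is $O(h^\infty)$ in every Sobolev norm. On $\omega$ we use the same notation with $r=0$.

For $W\in\{D,X,Y\}$ we have $W\vartheta(P)=0$, and the coefficient of $\partial_1$ in $W$ is $O(x_1)$. If $u\sim A$, Taylor expansion therefore gives
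$$cu\sim c(P)A\quad(c\in C_b^\infty),\qquad h^2\nabla u\sim-\mathbf eA,\qquad hWu\sim\mathsf WA. \tag{26}$$
Here $\mathsf W=W(P)\cdot\partial_{s,y}+i\ell_W(s,y)$, and $\ell_W$ is the differential of $W\vartheta|_\omega$ at $P$. On $\omega$, expansion of the symbol also gives $h^{-2}R_-u\sim A/|N|$.

The operators $\mathsf W$ are skew-symmetric, and $[\mathsf W,\mathsf W']=i([W,W']\vartheta)(P)$. By (1),
$$[\mathsf D,\mathsf X]=0,\qquad[\mathsf D,\mathsf Y]=id,\qquad[\mathsf X,\mathsf Y]=i\mu. \tag{27}$$

### Step 2: exact solutions

For $f\in C_c^\infty(\mathbb R^3)$, define the divergence-free displacement
$$z=h^2\operatorname{curl}\big(i\,e^{i(\vartheta+\zeta x_1)/h^2}f(s,y)\,\nu\times n\big).$$
By (26), $z\sim\mathbf ef$. Set
$$v=Dz-(z\cdot\nabla)\hat v,\qquad H=Xz-(z\cdot\nabla)\hat H,\qquad S=0,$$
$$\varphi=z_N|_\Gamma,\qquad q=-e^{i\zeta x_1/h^2}\mathcal T\varphi,$$
and define $\mathcal H$ by (11).

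As vector fields, $v=[D,z]$ and $H=[X,z]$. Hence $\operatorname{div}H=0$ and $\operatorname{div}v=-z\cdot\nabla\operatorname{div}\hat v$. The Jacobi identity and (1) give
$$E_H=[[D,X],z]+\hat H\operatorname{div}v+H\operatorname{div}\hat v=0.$$
Applying the brackets $[D,z]$ and $[X,z]$ to the function $x_1$ gives the first two conditions in (4). The other two hold by construction. We have thus obtained an $H^\infty$ solution of (2)–(4), with $F:=(E_p,E_v,E_S)$.

By (26) and the formula for $\mathcal T$ in Lemma 4,
$$\varphi\sim|N|f,\qquad q\sim(\mathsf Y^2-a)f,\qquad hv\sim\mathbf e\,\mathsf Df,\qquad hH\sim\mathbf e\,\mathsf Xf.$$
Since $\hat H(P)\cdot\mathbf e=0$, we also have $hp\sim0$. Therefore
$$h^2F_p\sim0,\qquad h^2F_S\sim0,\qquad h^2F_v\sim\mathbf e\,(\rho\mathsf D^2-\mathsf X^2-\mathsf Y^2+a)f.$$

Fix $\gamma>0$. If $u\sim A$, then as $h\to0$,
$$h^{2m-5/2}e^{\gamma t_0/h}\|u\|_{m,\gamma/h}\longrightarrow c_m\|e^{-\gamma s}A\|_{L^2(\mathbb R^3)},$$
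where $c_m>0$ depends only on $m,\vartheta,\zeta$. Indeed, the only surviving terms are those in which $m$ derivatives fall on $e^{i\vartheta/h^2}$.

Apply (7) with the parameter $\gamma/h$, let $h\to0$, and replace $f$ by $e^{\gamma s}f$. With $L^2$ norms, we obtain
$$\gamma\|(\mathsf D+\gamma)f\|\le C\big\|\big(\rho(\mathsf D+\gamma)^2-\mathsf X^2-\mathsf Y^2+a\big)f\big\|. \tag{28}$$
This holds for **every** $\gamma>0$ with the same $C$. By density it holds for all Schwartz functions $f$.

### Step 3: reduction to one variable

The operators in (27) are $i$ times Weyl quantizations of real linear forms. Linear symplectic changes of variables are implemented by unitary operators that preserve the Schwartz space [15, Theorem 18.5.9].

If $d=\mu=0$, the three operators commute. We may then assume that all three are multiplications by imaginary linear forms. Concentrating $f$ at the origin gives $\gamma^2\le C|\rho\gamma^2+a|$ for all $\gamma>0$. Hence $a\ge0$, which is (8).

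Otherwise, put $\mathsf A=(d\mathsf D+\mu\mathsf X)/(d^2+\mu^2)$, so that $[\mathsf A,\mathsf Y]=i$. The operators $\mathsf D-d\mathsf A$ and $\mathsf X-\mu\mathsf A$ commute with each other and with $\mathsf A$ and $\mathsf Y$. We may thus assume that $\mathsf A=\partial_y$ and $\mathsf Y=iy$ for a single real variable $y$, and that these two operators are multiplications by imaginary linear forms in the other two variables.

Concentrate $f$ at the origin in those two variables. With $b=\mu^2-\rho d^2$, inequality (28) gives
$$\gamma^2\|f\|+\gamma|d|\,\|f'\|\le C\|\mathsf L_\gamma f\|,\qquad \mathsf L_\gamma=-b\partial_y^2+2\rho d\gamma\partial_y+\rho\gamma^2+y^2+a, \tag{29}$$
for all Schwartz functions $f$ on $\mathbb R$. Reflecting $y$ if necessary, we may assume $d\ge0$. If $b\ne0$ and $\tau=\rho d\gamma/b$, then
$$\mathsf L_\gamma(e^{\tau y}g)=e^{\tau y}\big(-bg''+(y^2+a+\rho\mu^2\gamma^2/b)g\big). \tag{30}$$

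### Step 4: three ways in which (8) could fail

*Case 1: $b>0$ and $a+\sqrt b<0$.* The function $g=e^{-y^2/(2\sqrt b)}$ satisfies $-bg''+y^2g=\sqrt b\,g$. Choose $\gamma>0$ with $\rho\mu^2\gamma^2/b=-a-\sqrt b$. By (30), $e^{\tau y}g$ lies in the kernel of $\mathsf L_\gamma$. This contradicts (29).

*Case 2: $b=0$ and $a<0$.* Here $d>0$. Let $y_0=\sqrt{-a}$, and let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $y_0$. Put
$$f(y)=\chi(y)\exp\Big(-\frac1{2\rho d\gamma}\int_{y_0}^y(u^2+a+\rho\gamma^2)\,du\Big).$$
As $\gamma\to0$, we have $\|f\|\ge c\gamma^{1/4}$ and $\|\mathsf L_\gamma f\|=O(e^{-c/\gamma})$. This contradicts (29).

*Case 3: $b<0$.* Here $d>0$, and $L=-1/\tau$ is a positive constant times $1/\gamma$. For $y\ge1$, the function
$$g(y)=y^{-1/2}\exp\Big(i\,\frac{y^2+a\log y}{2\sqrt{|b|}}\Big)$$
satisfies $-bg''+(y^2+a)g=O(y^{-5/2})$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
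$$f(y)=e^{-y/L}\,\chi\Big(\frac{\log y}{\log L}\Big)g(y),$$
extended by zero to $y\le\sqrt L$. This is a Schwartz function. On $[L,2L]$ we have $|f'|\ge c\sqrt y$, so $\gamma\|f'\|\ge c>0$.

On the other hand, (30) gives
$$\|\mathsf L_\gamma f\|^2\le\frac C{\log^2L}\int_{\sqrt L}^L\frac{dy}y+C\int_{\sqrt L}^\infty\frac{dy}{y^5}+C\gamma^4\log L.$$
The right side tends to $0$ as $\gamma\to0$, which contradicts (29).

All three cases are impossible, so (8) holds. ∎
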